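# A short proof of strong braiding and of the tensor comparison between unitary vertex operator algebras and conformal nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all three parts of the main theorem of Gui's *Unbounded field operators in categorical extensions of conformal nets*. The proof rests on one commutation lemma in the vacuum Hilbert space. That lemma implies that the modulus of a smeared intertwining operator is a local observable, and strong braiding then follows in a few lines. Two of Gui's hypotheses, the strong intertwining property and quasi-primarity, are not needed.

## 1. Introduction

Let $V$ be a simple, regular, unitary vertex operator algebra all of whose modules are unitarizable. The letters $i,j,k,l,m$ denote unitary $V$-modules, and $0$ denotes $V$ itself. We write $H_k$ for the Hilbert space completion of $k$, and $ik$ for the fusion product.

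An intertwining operator $\mathcal Y$ is *energy-bounded at* a homogeneous vector $w$ if, for some $M,r\ge0$, its modes satisfy
$$\|\mathcal Y(w)_s\chi\|\le M(1+|s|)^r\|(1+L_0)^r\chi\|.$$
Call a homogeneous $w\in i$ **tame** if every intertwining operator with charge space $i$ is energy-bounded at $w$.

An *interval* is a set $I=(p,q)\subset\mathbb R$ with $0<q-p<2\pi$, that is, an arc of the circle with a choice of argument. Its clockwise complement is $I'=(q-2\pi,p)$. For $f\in C_c^\infty(I)$ put
$$\mathcal Y(w,f)=\int\mathcal Y(w,e^{\mathrm i\theta})f(\theta)\,d\theta .$$
Let $\mathcal A(I)$ be the von Neumann algebra on $H_0$ generated by the closed smeared vertex operators $\overline{Y(v,f)}$ with $f\in C_c^\infty(I)$. One calls $V$ *strongly local* if $\mathcal A(I)$ commutes with $\mathcal A(I')$ for all $I$. Then $\mathcal A$ is a conformal net [CKLW].

Let $\mathcal L$ be the universal intertwining operator with charge space $i$, source $k$ and target $ik$. Let $\beta_{i,k}:ik\to ki$ be the braiding, and put $\mathcal R=\beta\mathcal L$.

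**Theorem.** *Assume that $V$ is strongly local and that its vertex operators are energy-bounded on every unitary module. Assume that $\operatorname{Rep}(V)$ is tensor-generated by a set $\mathcal F$ of irreducible modules, each containing a nonzero tame vector. Then the following hold.*

1. *The transport form on every fusion product is positive definite. Hence $\operatorname{Rep}^{u}(V)$ is a unitary modular tensor category.*

2. *Each $H_k$ carries a representation $\pi_k$ of $\mathcal A$ with $\pi_k(\overline{Y(v,f)})=\overline{Y_k(v,f)}$. The $*$-functor $k\mapsto H_k$ is fully faithful. It is an equivalence of braided $C^*$-tensor categories from $\operatorname{Rep}^u(V)$ onto a braided $C^*$-tensor subcategory of $\operatorname{Rep}(\mathcal A)$.*

3. *(Strong braiding.) Let $w\in i$ and $u\in j$ be tame. Let $A=\mathcal L(w,f)$ and $B=\mathcal R(u,g)$, with $f\in C_c^\infty(I)$ and $g\in C_c^\infty(I')$. Then for every $k$ the square*
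$$
\begin{array}{ccc}
H_k&\xrightarrow{\ B\ }&H_{kj}\\
{\scriptstyle A}\big\downarrow&&\big\downarrow{\scriptstyle A}\\
H_{ik}&\xrightarrow{\ B\ }&H_{ikj}
\end{array}
$$
*commutes strongly. Moreover, if an intertwining operator $\mathcal Y$ is energy-bounded at a vector $w$, then $\mathcal Y(w,f)$ commutes strongly with all smeared vertex operators supported in $I'$ (the strong intertwining property).*

A square *commutes strongly* if its vertical arrows and its horizontal arrows, viewed as two operators on the direct sum of the four corners, generate commuting von Neumann algebras. A closed operator generates the same von Neumann algebra as its *bounded transform*
$$a=\bar A(1+A^*\bar A)^{-1/2}.$$
So strong commutativity is equivalent to
$$a\bar B\subset\bar Ba\quad\text{and}\quad a^*\bar B\subset\bar Ba^* .\tag{1}$$
It is also equivalent to $a$ and $a^*$ commuting with the bounded transform of $B$.

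### Previous results

This is the main theorem of Gui [G], who assumes in addition that the tame vectors of the generators are quasi-primary and have the strong intertwining property.

In [G], part 1 and the functor of part 2, which is due to Carpi, Weiner and Xu, come essentially from [G1, G2]. The tensor equivalence and strong braiding come from a theory of closed field operators for Connes fusion and of weak categorical extensions. For part 3 this is combined with the Bisognano–Wichmann theorem for categorical extensions [G4]. The earlier paper [G3] proved the tensor equivalence assuming strong braiding.

Tener [T] proved positivity results by a different method. A 2026 preprint of OpenAI [O] derives the analytic hypotheses from unitarity and strong rationality, and shows that the functor reaches all finite-index sectors. For the tensor equivalence, [O] verifies Gui's hypotheses and invokes [G]. I know of no other proof of that step in this generality.

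### What is new

The contribution is the proof. It has two main steps, both drawn from Lemma 3, a statement about the vacuum sector.

* If $T_1,T_2$ are charged fields starting from the vacuum, then $T_2^\dagger T_1$ acts on $H_0$, where modular theory applies. This constructs $\pi_k$ and *proves* the strong intertwining property (Proposition 4).
* The operator $h=(1+A^*\bar A)^{-1/2}$ is a local observable. So $B$ commutes strongly with $h$, and weak braiding passes directly to the bounded transform $\bar Ah$ (Section 6).

No result proved in [G] is used. We also do not use [G4], the analytic theorems of [G2], or the comparison theorems of [G3]. Connes fusion enters only in the last section, and only through bounded operators.

Several ideas are borrowed. The modular core argument in Lemma 3 is that of [CKLW, Theorem 8.1], also used in [G], and goes back to [BW, DSW]. Smoothing by rotations is used in [CKLW, G2]. Transporting positivity from the vacuum sector is Wassermann's idea [W], developed in [G2, T, O]. The preprint [O] also builds representations from creation fields, after making them bounded by means of annuli. Section 7 condenses an argument of [G3, §3].

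## 2. Conventions and quoted facts

The case $V=\mathbb C$ is trivial and is excluded. Inner products are linear in the first variable. A set is *total* if its span is dense in the Hilbert space. We suppress associators and unit maps. For a family of operators indexed by the source module, we omit the index when it is clear.

Put $U_t=e^{\mathrm itL_0}$ and $\mathcal D_k=\bigcap_n\operatorname{Dom}(L_0^n)\subset H_k$. A **smooth operator** $T:k\to l$ is a linear map $\mathcal D_k\to\mathcal D_l$ that has a formal adjoint $T^\dagger:\mathcal D_l\to\mathcal D_k$. Smooth operators are closable and can be composed. Module maps are bounded and smooth. We constantly use the following fact.

> A smooth operator $T$ that vanishes on a total set is zero.

Indeed, the range of $T^\dagger$ is orthogonal to that set.

A bounded operator $x$ is smooth if $t\mapsto U_txU_t^*$ is $C^\infty$ in norm. This applies to the **mollification**
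$$x^\varepsilon=\int\varphi_\varepsilon(t)\,U_txU_t^*\,dt$$
of any bounded $x$, where $0\le\varphi_\varepsilon\in C_c^\infty(-\varepsilon,\varepsilon)$ has integral $1$. As $\varepsilon\to0$, we have $x^\varepsilon\to x$ and $(x^\varepsilon)^*\to x^*$ strongly.

Let $\mathcal V(I)$ be the unital algebra generated by the smeared vertex operators supported in $I$. It acts on every $\mathcal D_k$. We quote five groups of published facts.

**(F1) Smeared fields** [G1, §3]. If $\mathcal Y$ is energy-bounded at $w$ and $f\in C_c^\infty(I)$, then $\mathcal Y(w,f)$ is a smooth operator that intertwines the actions of $\mathcal V(I')$. The operator $U_t\mathcal Y(w,f)U_t^*$ is a scalar multiple of $\mathcal Y(w,f(\cdot-t))$. The algebra $\mathcal V(I)$ is closed under $\dagger$.

**(F2) The vacuum sector** [CKLW, §§3, 6, 8]. The algebra $\mathcal A(I)=\mathcal A(I')'$ is a type III factor, and the vacuum $\Omega$ is cyclic and separating for it. Its modular group $\Delta^{\mathrm it}$ consists of the Möbius dilations of $I$. The space $\mathcal V(I')\Omega$ is dense, and by Möbius covariance it is invariant under $\Delta^{\mathrm it}$.

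**(F3) Fusion products** [H1, H2], in the notation of [G3, §§4.1–4.2]. The category $\operatorname{Rep}(V)$ is modular. Every intertwining operator is $G\mathcal L$ for a unique module map $G$. The operators $\mathcal L$ and $\mathcal R$ are natural in the charge space and the source, and for charge space $V$ they are the vertex operators. They satisfy
$$\mathcal L(w,e^{\mathrm i\theta})\,\mathcal R(u,e^{\mathrm i\tau})=\mathcal R(u,e^{\mathrm i\tau})\,\mathcal L(w,e^{\mathrm i\theta})\qquad(\theta\in I,\ \tau\in I').\tag{2}$$

Products of fields at distinct points of the circle are defined by analytic continuation of matrix coefficients. A relation between such products may be substituted into a longer product [G1, §2]. It may be smeared if the fields are energy-bounded and the test functions have disjoint supports [G1, §3]. The formal adjoint $\mathcal Y(w,e^{\mathrm i\theta})^\dagger$ is a field of the adjoint intertwining operator $\mathcal Y^*$ at the same point [G1, §1].

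**(F4) The transport form** [G2, §6.2]. Give $ik$ any unitary structure, with $i0=i$. The transport form is $[\xi,\eta]=\langle\Lambda_{i,k}\xi,\eta\rangle$, where $\Lambda_{i,k}\in\operatorname{End}_V(ik)$ is defined by the fusion relation
$$\mathcal L_k^*(\bar w,z')\,\Lambda_{i,k}\,\mathcal L_k(w,z)=Y_k\big(\mathcal L_0^*(\bar w,z'-z)w,\,z\big).$$
Here $w$ ranges over $i$, $\bar w$ ranges over its contragredient, and the subscript of $\mathcal L$ is the source.

It follows from the definition that $\Lambda_{i,0}=1$. It also follows that the form is natural:
$$[(F\otimes G)\xi,\eta]=[\xi,(F^*\otimes G^*)\eta].$$
By rigidity, $\Lambda_{i,k}$ is invertible ([HK, Theorem 3.4]; see [G5, §1]).

The vector inserted in $Y_k$ above does not depend on $k$, and vertex operators commute with intertwining operators. This gives the *transport formula* [G2, §6.2]. For $\theta\ne\theta'$ in $I$, put
$$N=\mathcal L(w',e^{\mathrm i\theta'})^\dagger\,\Lambda\,\mathcal L(w,e^{\mathrm i\theta}).$$
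Then every intertwining operator $\mathcal Y$ with source $k$ and target $l$ satisfies
$$N_l\,\mathcal Y(u,e^{\mathrm i\tau})=\mathcal Y(u,e^{\mathrm i\tau})\,N_k\qquad(\tau\in I'+2\pi\mathbb Z).\tag{3}$$

Finally, *if* all transport forms are positive, then they make $\operatorname{Rep}^u(V)$ a unitary modular tensor category [G2, Theorem 7.9]. Nothing in (F4) involves energy bounds or nets.

**(F5) Connes fusion** [G3, §§2–3]. The category $\operatorname{Rep}(\mathcal A)$ has tensor product $\boxtimes$ and unitary braiding $\mathbb B$. Let $H,K$ be representations. Call $\xi\in H$ *$I$-bounded* if $\xi=x\Omega$ for a bounded $x:H_0\to H$ intertwining $\mathcal A(I')$. Such a vector gives bounded operators
$$L(\xi,I):K\to H\boxtimes K,\qquad R(\xi,I)=\mathbb B\,L(\xi,I):K\to K\boxtimes H.$$
They intertwine $\mathcal A(I')$, are unchanged when $I$ is enlarged, and equal $x$ when $K=H_0$. As $\xi$ varies, their ranges are total. If $\xi'=x'\Omega$ is also $I$-bounded, $\eta$ is $I'$-bounded, and $F,G$ are morphisms, then
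$$L(\xi',I)^*L(\xi,I)=\pi_K(x'^*x),\qquad (F\boxtimes G)L(\xi,I)=L(F\xi,I)G,$$
$$L(\xi,I)R(\eta,I')=R(\eta,I')L(\xi,I).$$
Applying the last identity to $\Omega$ gives $L(\xi,I)\eta=R(\eta,I')\xi$.

## 3. Totality and weak braiding

Until positivity is proved in Section 5, fusion products carry arbitrary unitary structures. The two lemmas of this section are routine; compare [G3, §4].

Let $\mathcal P_k(I)$ be the set of smooth operators $0\to k$ of the form
$$G\,\mathcal R(u_n,g_n)\cdots\mathcal R(u_1,g_1),$$
where $n\ge0$, the $u_r$ are tame, $g_r\in C_c^\infty(I)$, and $G$ is a module map.

**Lemma 1.**

(a) *If $i$ is irreducible and $w\in i$ is tame and nonzero, then the ranges of the operators $\mathcal L(w,f):k\to ik$, for $f\in C_c^\infty(I)$, are total in $H_{ik}$.*

(b) *The set $\mathcal P_k(I)\mathcal D_0$ is total in $H_k$.*

*Proof.* In either case let $\mathcal X$ be the span in question, and let $e$ be the projection onto its closure. If $\chi\in\mathcal X$, then $U_t\chi\in\mathcal X$ for small $t$. So for $\psi\perp\mathcal X$ the function $\langle U_t\chi,\psi\rangle$ vanishes near $0$. Since $L_0\geq 0$, it extends holomorphically to the upper half-plane, and hence vanishes identically. Thus $e$ commutes with $U_t$, and is smooth.

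(a) For $g\in C_c^\infty(I')$, the operator $Y(v,g)$ preserves $\mathcal X$. So $(1-e)Y(v,g)e$ vanishes on the total set $\mathcal X\cup(1-e)\mathcal D_{ik}$, and is zero. Taking homogeneous components and varying $g$ gives $(1-e)Y(v)_ne=0$. By unitarity, $e$ is a module map.

In the same way, $(1-e)\mathcal L(w,f)=0$ shows that the intertwining operator $(1-e)\mathcal L$ vanishes at $w$. The vectors at which it vanishes form a submodule of $i$, so it is zero. By (F3), $e=1$.

(b) The claim holds for the vacuum module. Suppose it holds for $k$, and let $u$ be a nonzero tame vector of $j\in\mathcal F$. Let $e$ be the projection for $kj$. Then $(1-e)\mathcal R(u,g)$ vanishes on $\mathcal P_k(I)\mathcal D_0$ for each $g\in C_c^\infty(I)$, so it is zero. By (a), $e=1$. The claim passes to direct summands and finite sums, so it holds for all modules. ∎

For $A=\mathcal L(w,f)$ put $A^\ddagger=A^\dagger\Lambda$. By (F4), this family is natural in $k$.

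**Lemma 2.** *For $A,B$ as in part 3 of the theorem, $AB=BA$ and $A^\ddagger B=BA^\ddagger$.*

*Proof.* The first identity is (2), smeared. For the second, by naturality we may assume that $i$ is irreducible and $w\ne0$. Let $A_1=\mathcal L(w,f_1)$, with $f_1$ supported in a fixed subinterval of $I$ disjoint from $\operatorname{supp}f$. Smearing (3) gives
$$(A^\ddagger B-BA^\ddagger)A_1=A^\ddagger A_1B-BA^\ddagger A_1=0 .$$
Now apply Lemma 1(a). ∎

## 4. A vacuum lemma and its consequences

Let $\mathcal A_s(I)$ be the set of $x\in\bigcup_{I_0\Subset I}\mathcal A(I_0)$ for which $t\mapsto U_txU_t^*$ is $C^\infty$ in norm. This is a unital $*$-algebra of smooth operators, closed under holomorphic functional calculus. By mollification it is strongly dense in $\mathcal A(I)$. By strong locality it commutes with $\mathcal V(I')$.

**Lemma 3.** *Let $T,Z:0\to0$ be smooth. If $T$ commutes with $\mathcal V(I')$ and $Z$ commutes with $\mathcal A_s(I)$, then $TZ=ZT$.*

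*Proof.* Let $S$ be the Tomita operator of $(\mathcal A(I),\Omega)$. We have
$$\langle x^*\Omega,Z\Omega\rangle=\langle Z^\dagger\Omega,x\Omega\rangle$$
for $x\in\mathcal A_s(I)$, and hence for all $x\in\mathcal A(I)$. So $Z\Omega\in\operatorname{Dom}S^*$ and $S^*Z\Omega=Z^\dagger\Omega$. The same applies to every $P\in\mathcal V(I')$ in place of $Z$.

The space $\mathcal X=\mathcal V(I')\Omega$ is a core for $|S^*|=\Delta^{-1/2}$. Indeed, the closure of $(1+\Delta^{-1/2})\mathcal X$ is invariant under $\Delta^{\mathrm it}$, and hence under $(1+\Delta^{-1/2})^{-1}$. It therefore contains $\mathcal X$ and equals $H_0$.

For $P\in\mathcal V(I')$ we have
$$\langle S^*P\Omega,T\Omega\rangle=\langle P^\dagger\Omega,T\Omega\rangle=\langle T^\dagger\Omega,P\Omega\rangle.$$
Since $\mathcal X$ is a core, $T\Omega\in\operatorname{Dom}S$ and $ST\Omega=T^\dagger\Omega$. As $S$ is antilinear,
$$\langle TZ\Omega,\Omega\rangle=\langle Z\Omega,ST\Omega\rangle=\langle T\Omega,S^*Z\Omega\rangle=\langle ZT\Omega,\Omega\rangle .$$
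For $x,y\in\mathcal A_s(I)$ we may replace $T$ by $y^*Tx$. This gives $\langle[T,Z]x\Omega,y\Omega\rangle=0$. Since $\mathcal A_s(I)\Omega$ is dense, $[T,Z]=0$. ∎

**Proposition 4.** *There are rotation-covariant representations $\pi_k$ of $\mathcal A$ on the spaces $H_k$, with $\pi_0=\mathrm{id}$, that have the following property. Every smooth $T:k\to l$ intertwining $\mathcal V(I)$ satisfies*
$$\pi_l(x)\bar T\subset\bar T\pi_k(x)\qquad(x\in\mathcal A(I)).\tag{4}$$

*Proof.* Let $\mathcal E_k(I)$ be the space of smooth operators $0\to k$ intertwining $\mathcal V(I)$. It contains $\mathcal P_k(I')$, so $\mathcal E_k(I)\mathcal D_0$ is total. For $x\in\mathcal A_s(I)$ define
$$\pi_k(x)\,Q\chi=Q\,x\chi\qquad(Q\in\mathcal E_k(I),\ \chi\in\mathcal D_0).\tag{5}$$

If $Q_1,Q_2\in\mathcal E_k(I)$, then $Q_2^\dagger Q_1$ commutes with $\mathcal V(I)$, while $x$ commutes with $\mathcal A_s(I')$. By Lemma 3, applied to $I'$, they commute with each other. Thus
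$$\langle Q_1x\chi_1,Q_2\chi_2\rangle=\langle Q_1\chi_1,Q_2x^*\chi_2\rangle .$$
So (5) is well defined, and it gives a unital $*$-representation of $\mathcal A_s(I)$ on the span of $\mathcal E_k(I)\mathcal D_0$.

If $\|x\|<1$, then $(1-x^*x)^{1/2}\in\mathcal A_s(I)$, and therefore $\|\pi_k(x)\|\le1$. The matrix coefficients
$$\langle\pi_k(x)Q\chi,\psi\rangle=\langle x\chi,Q^\dagger\psi\rangle\qquad(\psi\in\mathcal D_k)$$
are normal in $x$. By Kaplansky's density theorem, $\pi_k$ extends to a normal representation of $\mathcal A(I)$ on $H_k$.

The construction depends only on the arc underlying $I$. By (5) it is compatible with inclusions of arcs and with rotations, and $\pi_0=\mathrm{id}$. Rotation covariance shows that $\pi_k(x)$ is smooth for $x\in\mathcal A_s(I)$.

Now let $T$ be as in the statement. Then $T\mathcal E_k(I)\subset\mathcal E_l(I)$. For $x\in\mathcal A_s(I)$, the smooth operator $\pi_l(x)T-T\pi_k(x)$ vanishes on $\mathcal E_k(I)\mathcal D_0$ by (5), so it is zero. Taking bounded strong limits gives (4). ∎

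Since $\mathcal A(I)$ is a type III factor, for each nonzero module $k$ there is a unitary $c:H_k\to H_0$ intertwining $\mathcal A(I)$. Call a family of closed operators $Z_k$ on the spaces $H_k$ an **observable in $I$** if
$$cZ_kc^*=Z_0\quad\text{for all such }k\text{ and }c.$$
For the vacuum module this says that $Z_0$ is affiliated with $\mathcal A(I)$. For general $k$ it then says that $Z_k=\pi_k(Z_0)$.

Call a family of smooth operators $X_k:k\to k$ **neutral in $I$** if it commutes with all module maps, and with all $\mathcal R(u,g)$ where $u$ is tame and $g\in C_c^\infty(I')$. There are two examples.

* Elements of $\mathcal V(I)$ are neutral in $I$, by (F1).
* If $w$ is tame and $f_1,f_2\in C_c^\infty(I)$, then $\mathcal L(w,f_2)^\ddagger\mathcal L(w,f_1)$ is neutral in $I$, by Lemma 2 and naturality.

**Proposition 5.** *Let $X$ be neutral in $I_0\Subset I$, and let $c:H_k\to H_0$ be a unitary intertwining $\mathcal A(I)$. Then for small $\varepsilon$,*
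$$c^\varepsilon X_k=X_0\,c^\varepsilon.\tag{6}$$
*If $X^\dagger$ is also neutral in $I_0$, then $\bar X$ is an observable in $I$.*

*Proof.* For small $\varepsilon$, the smooth operator $c^\varepsilon$ intertwines $\mathcal A(I_0)$. Let $Q\in\mathcal P_k(I_0')$. By (4), $c^\varepsilon Q$ commutes with $\mathcal A_s(I_0)$. Homogeneous vectors of $V$ are tame, so $X_0$ commutes with $\mathcal V(I_0')$. Neutrality and Lemma 3 give
$$c^\varepsilon X_kQ=c^\varepsilon QX_0=X_0\,c^\varepsilon Q .$$
Lemma 1(b) now gives (6).

Letting $\varepsilon\to0$ gives $c\bar X_k\subset\bar X_0c$. If $X^\dagger$ is neutral, apply (6) to it and take adjoints. In the limit this gives $c^*\bar X_0\subset\bar X_kc^*$. Hence $c\bar X_kc^*=\bar X_0$. ∎

**Corollary 6.** *We have $\pi_k(\overline{Y(v,f)})=\overline{Y_k(v,f)}$. Every energy-bounded field has the strong intertwining property. The functor $k\mapsto H_k$ is fully faithful.*

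*Proof.* The first claim is Proposition 5 for $X=Y(v,f)$. The second follows from the first, (F1) and (4).

Module maps intertwine the $\pi_k$, by (4). Conversely, let $G:H_k\to H_l$ be a bounded intertwiner. By the first claim,
$$\langle GY_k(v,f)\chi,\psi\rangle=\langle G\chi,Y_l(v,f)^\dagger\psi\rangle\qquad(\chi\in k,\ \psi\in l).$$
By a partition of unity, the same holds for every mode $Y(v)_n$. The case of $L_0$ shows that $G$ preserves weights. So $G$ maps $k$ into $l$ and is a module map. ∎

## 5. Positivity: proof of part 1

**Step 1: $\Lambda_{i,k}$ is positive for $i\in\mathcal F$ and every $k$.** Let $w\in i$ be tame and nonzero. Fix $I_0\Subset I$ and $c$ as in Proposition 5. By Lemma 1(a), the finite sums
$$\psi=\sum_rA_r\chi_r,\qquad A_r=\mathcal L(w,f_r),\quad f_r\in C_c^\infty(I_0),\quad\chi_r\in\mathcal D_k,$$
are dense in $H_{ik}$. Each $A_r^\ddagger A_s$ is neutral in $I_0$. By (6) and $\Lambda_{i,0}=1$,
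$$\langle\Lambda\psi,\psi\rangle=\lim_{\varepsilon\to0}\sum_{r,s}\langle c^\varepsilon A_r^\ddagger A_s\chi_s,\,c^\varepsilon\chi_r\rangle=\lim_{\varepsilon\to0}\Big\|\sum_sA_sc^\varepsilon\chi_s\Big\|^2\ge0 .$$
Since $\Lambda$ is invertible, it is positive definite.

**Step 2: arbitrary charge.** This step is algebraic. Fix $m$, and consider the class of modules $k$ for which $\Lambda_{m,k}$ is positive. It contains the vacuum. By naturality it is closed under direct sums and summands. It remains to show that if it contains $k$, then it contains $jk$ for every $j\in\mathcal F$.

Give $mk$ and $jk$ their transport inner products, so that $\Lambda_{m,k}=1$ and $\Lambda_{j,k}=1$. Let $\phi,\phi'$ be unsmeared $\mathcal L$-fields of charge $m$ at two distinct points of $I$. Let $\gamma,\gamma'$ be unsmeared $\mathcal L$-fields of charge $j$ at two distinct points of $I'$. By (2), the isomorphism
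$$\sigma=\beta_{j,mk}^{-1}(1\otimes\beta_{j,k}):m(jk)\to j(mk)$$
satisfies $\sigma\phi\gamma=\gamma\phi$ and $\sigma\phi'\gamma'=\gamma'\phi'$. Apply (3), first to the field $\phi$ and then to the field $\gamma'^\dagger$:
$$
\begin{aligned}
\gamma'^\dagger\phi'^\dagger\,\sigma^*\Lambda_{j,mk}\sigma\,\phi\gamma
&=\phi'^\dagger(\gamma'^\dagger\Lambda_{j,mk}\gamma)\phi\\
&=(\phi'^\dagger\phi)(\gamma'^\dagger\gamma)\\
&=\gamma'^\dagger(\phi'^\dagger\Lambda_{m,jk}\phi)\gamma .
\end{aligned}
$$
By analytic continuation, the two ends agree as series in the four variables, and hence coefficient by coefficient. The coefficients of the series $\phi\gamma\chi$ span $m(jk)$ as the fields and $\chi\in k$ vary. Therefore
$$\Lambda_{m,jk}=\sigma^*\Lambda_{j,mk}\,\sigma,$$
which is positive by Step 1. With (F4), this proves part 1. ∎

From now on all fusion products carry their transport inner products. Thus $\Lambda=1$ and $A^\ddagger=A^\dagger$, and the associators and braidings are unitary.

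## 6. Strong braiding: proof of part 3

The family $A^\dagger A$ is symmetric and neutral in some $I_0\Subset I$. By Proposition 5, its closure is an observable in $I$. The self-adjoint operator $A^*\bar A$ is the Friedrichs extension of that closure, and Friedrichs extension commutes with unitary conjugation. So $A^*\bar A$ is also an observable in $I$. Hence there is a single $h\in\mathcal A(I)$ such that
$$(1+A_k^*\bar A_k)^{-1/2}=\pi_k(h)\quad\text{for all }k.$$
The bounded transform of $A$ is therefore $a=\bar A\,\pi(h)$, and $a^*=\pi(h)A^\dagger$ on smooth vectors.

Let $C$ be $B$ or $B^\dagger$. It commutes with $A^\dagger$ by Lemma 2, and it intertwines $\mathcal V(I)$ by (F1). So by (4), every smooth vector $\chi$ satisfies
$$a^*C\chi=\pi(h)\,CA^\dagger\chi=\bar C\,\pi(h)A^\dagger\chi=\bar C\,a^*\chi .$$

Since $g$ has compact support in $I'$, this also holds with $C$ replaced by $U_t^*CU_t$ for small $t$. Conjugate by $U_t$ and integrate against $\varphi_\varepsilon$. As $\bar C$ is closed, we obtain the identity of smooth operators
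$$(a^\varepsilon)^*C=C(a^\varepsilon)^*.$$
Taking adjoints in the case $C=B^\dagger$, we see that both $a^\varepsilon$ and $(a^\varepsilon)^*$ commute with $B$. Letting $\varepsilon\to0$ gives (1). Together with Corollary 6, this proves part 3. ∎

## 7. The tensor structure: proof of part 2

In view of Corollary 6, it remains to construct natural unitary intertwiners
$$\Psi_{i,k}:H_{ik}\to H_i\boxtimes H_k$$
that respect units, braidings and associators.

**Bounded fields.** Define sets $\mathfrak B_i(I)$ of families of bounded operators $a=(a_k:H_k\to H_{ik})_k$ as the smallest sets with the following properties.

* $\mathfrak B_i(I)$ contains the bounded transform of $\mathcal L(w,f)$, for every tame $w\in i$ and $f\in C_c^\infty(I)$.
* $\mathfrak B_0(I)$ contains $\pi(x)$, for every $x\in\mathcal A(I)$.
* If $a\in\mathfrak B_i(I)$ and $a'\in\mathfrak B_{i'}(I)$, then $a'a\in\mathfrak B_{i'i}(I)$.
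* If $a\in\mathfrak B_i(I)$ and $F:i\to i'$ is a module map, then $(F\otimes1)a\in\mathfrak B_{i'}(I)$.

Put $\tilde a=\beta a$. These families have three properties.

**(i)** *Each $a\in\mathfrak B_i(I)$ is natural in $k$ and intertwines $\mathcal A(I')$.*

For $\pi(x)$ this follows from Corollary 6 and locality. For $a=\bar A\pi(h)$ it then follows from the naturality of $A$ and from (4). It is preserved by the two operations.

**(ii)** *The ranges of the $a_k$ are total in $H_{ik}$, and the vectors $a_0\Omega$ are total in $H_i$.*

A closed operator has the same range as its bounded transform. So for $i\in\mathcal F$ the first claim is Lemma 1(a). It passes to fusion products, summands and sums, and so holds for all $i$. The second claim follows on replacing $a$ by $a\pi(x)$, since $\mathcal A(I)\Omega$ is dense.

**(iii)** *If $a\in\mathfrak B_i(I)$ and $b\in\mathfrak B_j(I')$, then $a\tilde b=\tilde ba$ and $a^*\tilde b=\tilde ba^*$.*

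For two bounded transforms this is part 3, because $\beta$ is unitary. If one factor is some $\pi(x)$, it follows from (i). By the naturality of $\tilde b$, the property is preserved by the two operations on $a$. For the operations on $b$, naturality of $\beta$ gives
$$\widetilde{(F\otimes1)b}=(1\otimes F)\tilde b.$$
If $b'$ has charge $j'$, the two hexagon identities give, on $H_k$,
$$\widetilde{b'b}=(\beta_{j',k}\otimes1_j)\,b'\,\tilde b=(1_k\otimes\beta_{j',j}^{-1})\,\tilde b'\,\tilde b .$$
By the naturality of $a$, the property is therefore preserved by the operations on $b$ too.

**Construction of $\Psi$.** Let $a,a'\in\mathfrak B_i(I)$. By (i), the vectors $\xi=a_0\Omega$ and $\xi'=a_0'\Omega$ are $I$-bounded, and $x=a_0'^*a_0$ lies in $\mathcal A(I)$. For $b\in\mathfrak B_k(I')$ we have $\tilde b_0=b_0$, so (iii) and (i) give
$$a_k'^*a_k\,b_0=b_0\,x=\pi_k(x)\,b_0 .$$
By (ii) and (F5), it follows that
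$$a_k'^*a_k=\pi_k(x)=L(\xi',I)^*L(\xi,I).$$
Hence there is a unique isometry $\Psi_{i,k}$ such that
$$\Psi_{i,k}\,a_k=L(a_0\Omega,I)\qquad(a\in\mathfrak B_i(I)).\tag{7}$$

Its range contains $L(\xi,I)\eta=R(\eta,I')\xi$ for every $I'$-bounded $\eta\in H_k$ and a total set of $\xi\in H_i$. So it contains the range of every $R(\eta,I')$, and $\Psi$ is unitary.

By (ii), $\Psi$ is unchanged when $I$ is shrunk. Any two intervals are joined by a chain of inclusions, so $\Psi$ does not depend on $I$. By (7) it intertwines $\mathcal A(I')$ for every $I$, so it is a morphism of representations.

For $b\in\mathfrak B_j(I')$ and $\eta=b_0\Omega$ we also have
$$\Psi_{k,j}\,\tilde b_k=R(\eta,I').\tag{8}$$
Indeed, the vectors $\xi=a_0\Omega$ with $a\in\mathfrak B_k(I)$ are total, and by (iii) they satisfy
$$\Psi\tilde b\,\xi=\Psi a\,\eta=L(\xi,I)\eta=R(\eta,I')\xi.$$

**Coherence.** Let $a\in\mathfrak B_i(I)$ and $b\in\mathfrak B_j(I')$, with $\xi=a_0\Omega$ and $\eta=b_0\Omega$. By (ii), it suffices to check each identity after composing it with such fields.

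*Units.* Formula (7) with $k=0$ gives $\Psi_{i,0}=1$. With $a=\pi(1)$ it gives $\Psi_{0,k}=1$.

*Naturality.* For module maps $F$ and $G$,
$$\Psi(F\otimes G)a=\Psi\big((F\otimes1)a\big)G=L(F\xi,I)G=(F\boxtimes G)\Psi a .$$

*Braiding.* By (8) and (7),
$$\Psi\beta b=R(\eta,I')=\mathbb B\,L(\eta,I')=\mathbb B\,\Psi b .$$

*Associativity.* By (7) and (8),
$$(1\boxtimes\Psi_{k,j})\Psi_{i,kj}\,a\tilde b=L(\xi,I)R(\eta,I'),$$
$$(\Psi_{i,k}\boxtimes1)\Psi_{ik,j}\,\tilde ba=R(\eta,I')L(\xi,I).$$
The right sides agree by (F5), and $a\tilde b=\tilde ba$ by (iii). The ranges of the products $a\tilde b$ are total in $H_{ikj}$, so
$$(1\boxtimes\Psi_{k,j})\Psi_{i,kj}=(\Psi_{i,k}\boxtimes1)\Psi_{ik,j}.$$

Thus $k\mapsto H_k$, together with $\Psi$, is a fully faithful unitary braided tensor functor. Its essential image is a braided $C^*$-tensor subcategory of $\operatorname{Rep}(\mathcal A)$ equivalent to $\operatorname{Rep}^u(V)$. This completes the proof of the theorem. ∎

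## References

[BW] J. Bisognano, E. Wichmann, *On the duality condition for a Hermitian scalar field*, J. Math. Phys. 16 (1975).

[CKLW] S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018), no. 1213.

[DSW] W. Driessler, S. Summers, E. Wichmann, *On the connection between quantum fields and von Neumann algebras of local operators*, Comm. Math. Phys. 105 (1986).

[G] B. Gui, *Unbounded field operators in categorical extensions of conformal nets*, arXiv:2001.03095.

[G1] B. Gui, *Unitarity of the modular tensor categories associated to unitary vertex operator algebras, I*, Comm. Math. Phys. 366 (2019), 333–396.

[G2] B. Gui, *Unitarity of the modular tensor categories associated to unitary vertex operator algebras, II*, Comm. Math. Phys. 372 (2019), 893–950.

[G3] B. Gui, *Categorical extensions of conformal nets*, Comm. Math. Phys. 383 (2021), 763–839.

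[G4] B. Gui, *Bisognano–Wichmann property for rigid categorical extensions and non-local extensions of conformal nets*, Ann. Henri Poincaré 22 (2021), 4017–4062.

[G5] B. Gui, *Q-systems and extensions of completely unitary vertex operator algebras*, Int. Math. Res. Not. (2022), arXiv:1908.03484.

[H1] Y.-Z. Huang, *Differential equations and intertwining operators*, Commun. Contemp. Math. 7 (2005), 375–400.

[H2] Y.-Z. Huang, *Rigidity and modularity of vertex tensor categories*, Commun. Contemp. Math. 10 (2008), 871–911.

[HK] Y.-Z. Huang, L. Kong, *Full field algebras*, Comm. Math. Phys. 272 (2007).

[O] OpenAI, *Strongly rational unitary vertex operator algebras and conformal nets*, preprint, 25 September 2026, github.com/openai/math.

[T] J. Tener, *Fusion and positivity in chiral conformal field theory*, Geom. Funct. Anal. 34 (2024), 1226–1296.

[W] A. Wassermann, *Operator algebras and conformal field theory III*, Invent. Math. 133 (1998), 467–538.
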